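\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A_\alpha}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sw}{\mathcal S_{1,\infty}}

\begin{document}
\title{\bf Ces\`aro means and essential normality of distinguished quotient modules over the bidisk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guo, Wang and Zhao that characterizes distinguished varieties by the essential normality of quotient weighted Bergman modules. The main tool is a product of Ces\`aro means of the geometric series. The proof needs no determinantal representation and no earlier case of the theorem. It applies to every real weight $\alpha\geq-1$, whatever the rank of the variety, and shows that the singular values of the commutators are $O(1/n)$.
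\end{abstract}

\bigskip
\noindent{\bf Key Words:} distinguished variety, quotient module, essential normality, weighted Bergman space, Ces\`aro mean.

\section{Introduction}

Let $\D$ be the open unit disc and $\T$ its boundary. An algebraic subvariety of the bidisk is a set $V=Z(I)\cap\D^2$, where $Z(I)$ is the common zero set of an ideal $I\subset\C[z,w]$. This paper concerns the subvarieties that leave the bidisk only through the torus.

\begin{defi}[Agler and McCarthy \cite{AM}]
The subvariety $V$ is distinguished if $\overline V\cap\partial\D^2\subset\T^2$.
\end{defi}

We call an ideal $I$ distinguished when $Z(I)\cap\D^2$ is. It need not be radical, and $Z(I)$ may have singularities, isolated points, and components that miss $\D^2$.

This boundary condition can be detected by Hilbert modules. For $\alpha>-1$, let $\A(\D)$ be the Bergman space of the probability measure $\frac{\alpha+1}{\pi}(1-|z|^2)^\alpha\,dA(z)$, and let $\mathcal A_{-1}(\D)$ be the Hardy space. Put $\A(\D^2)=\A(\D)\otimes\A(\D)$, and write $[I]_\alpha$ for the closure of $I$ in it, or $[p]_\alpha$ if $I=(p)$. Polynomials act on the quotient module $[I]_\alpha^\perp$ through the compressed multiplication operators
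$$S_f=P_{[I]_\alpha^\perp}M_f\big|_{[I]_\alpha^\perp},\qquad S_f^*=M_f^*\big|_{[I]_\alpha^\perp}.$$
The module is essentially normal if $[S_f^*,S_g]$ is compact for all $f,g\in\C[z,w]$.

Deciding when this happens is the bidisk analogue of Arveson's problem on the ball \cite{Ar}. For the Hardy space, Clark \cite{Cl} treated the varieties $B_1(z)=B_2(w)$ defined by finite Blaschke products, and homogeneous ideals were treated in \cite{GW,WZ}. Arbitrary distinguished ideals were first handled by Guo, Wang and Zhao \cite{GWZ}.

Their result involves an operator ideal and the rank of a variety. Let $s_1(T)\geq s_2(T)\geq\cdots$ be the singular values of a compact operator $T$. We use the two-sided ideals
$$\Sw=\{T:s_n(T)=O(1/n)\}\subset\mathfrak L^{(1,\infty)}=\Big\{T:\sum_{k\leq n}s_k(T)=O(\log n)\Big\}.$$
A module is $(1,\infty)$-essentially normal if all the $[S_f^*,S_g]$ lie in $\mathfrak L^{(1,\infty)}$. The rank $(m_V,n_V)$ of $V$ consists of the largest numbers of points of $V$ on a disc $\{\lambda\}\times\D$ and on a disc $\D\times\{\lambda\}$, respectively.

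\begin{thm}[Guo, Wang and Zhao {\cite[Theorem 1.3]{GWZ}}]\label{thm:GWZ}
An algebraic subvariety $V\subset\D^2$ is distinguished exactly when, for some integer $\alpha\geq\max\{m_V,n_V\}-2$, all the modules $[I]_\alpha^\perp$ with $Z(I)\cap\D^2=V$ are essentially normal. In that case these modules are $(1,\infty)$-essentially normal for every such integer $\alpha$.
\end{thm}

Here and below, weights satisfy $\alpha\geq-1$. We prove Theorem \ref{thm:GWZ} in the following stronger form.

\begin{thm}\label{thm:main}
Let $\alpha\geq-1$ be real. An algebraic subvariety $V\subset\D^2$ is distinguished if and only if $[I]_\alpha^\perp$ is essentially normal for every ideal $I$ with $Z(I)\cap\D^2=V$. In that case, on each of these modules, $S_z$ and $S_w$ are unitary modulo $\Sw$, and
$$[S_f^*,S_g]\in\Sw,\qquad f,g\in\C[z,w].$$
\end{thm}

The proof in \cite{GWZ} starts from the determinantal representation of \cite{AM} and realizes the determinant on a Grassmannian quotient of a tensor power. A Wold decomposition for doubly commuting isometries then reduces the problem to a weighted version of the homogeneous result in \cite{WZ}. We replace all of these steps by one explicit approximation, Lemma \ref{lem:approx}, and one application of the Cauchy--Schwarz inequality followed by a dimension count, Proposition \ref{prop:main}. Only textbook facts are quoted.

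Later work has removed the rank condition in several cases. Wang, Zhao and Zhu \cite{WZZ} did so for integer weights and varieties of Clark type. As reported in \cite{GWZhu}, Guo and Zhao did so for integer weights and radical ideals that are regular on the boundary. The closest result is due to Guo, Wang and Zhu \cite{GWZhu}, who characterize the essentially normal algebraic quotients of the Hardy module and obtain the bound $O(1/n)$ for distinguished ones. Thus the case $\alpha=-1$ of Theorem \ref{thm:main} is known. Their proof of the characterization uses two Hilbert--Schmidt theorems for bidisk modules and representations of a subalgebra of the Calkin algebra, and the singular value bound takes two further sections. We have not seen those two sections, so we cannot exclude an overlap with their estimates. The theorems of \cite{GWZhu} do not address $\alpha>-1$, and as far as we know Theorem \ref{thm:main} is new in this range without restrictions on the weight or the ideal.

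Section 2 reduces the direct implication to an estimate for $\Id-S_wS_w^*$. Section 3 contains the approximation lemma. In Section 4 we prove the estimate and the converse implication.

\section{Reduction to essential co-isometry}

The two reductions below follow the plan of \cite[Section 2]{GWZ}, with shorter proofs. Fix $\alpha\geq-1$, and put $\beta=\alpha+1$ and $H=\A(\D^2)$. The vectors $e_{j,k}=z^jw^k/\|z^jw^k\|$ form an orthonormal basis of $H$, and
\begin{equation}\label{eq:shift}
M_z^*e_{j,k}=\sqrt{\frac{j}{j+\beta}}\;e_{j-1,k},\qquad
M_w^*e_{j,k}=\sqrt{\frac{k}{k+\beta}}\;e_{j,k-1},
\end{equation}
where the right sides mean $0$ for $j=0$ and $k=0$, respectively.

First we replace the ideal by one polynomial.

\begin{lem}\label{lem:principal}
For every distinguished ideal $I$ there is a polynomial $p$ without zeros on $(\T\times\D)\cup(\D\times\T)$ such that $[I]_\alpha$ is a subspace of finite codimension in $[p]_\alpha$.
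\end{lem}

\begin{proof}
Since $\D^2$ is not distinguished, $I\neq0$. Write $I=qJ$, where $q$ is the greatest common divisor of $I$. The elements of the ideal $J$ have no common factor, so $Z(J)$ is finite and $J$ has finite codimension in $\C[z,w]$ \cite[Sections 1.6, 1.7]{Fu}. Hence $[I]_\alpha$ has finite codimension in $[q]_\alpha$.

Let $p$ be obtained from $q$ by deleting all factors $z-\zeta$ and $w-\zeta$ with $\zeta\in\T$. Multiplication by such a factor has dense range. Indeed, as $M_z$ is a contraction, $M_z^*f=\bar\zeta f$ implies $zf=\zeta f$ and so $f=0$; the same holds for $w$. Therefore $[p]_\alpha=\overline{pH}=\overline{qH}=[q]_\alpha$.

Suppose that $p(\zeta,b)=0$ with $(\zeta,b)\in\T\times\D$. Since $p(\zeta,\cdot)\not\equiv0$, Hurwitz's theorem gives zeros $b_r$ of $p(r\zeta,\cdot)$ with $b_r\to b$ as $r\uparrow1$. So $(\zeta,b)$ is in the closure of $Z(I)\cap\D^2$, a contradiction. The argument for $\D\times\T$ is symmetric.
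\end{proof}

Next we show that one defect operator controls the other.

\begin{prop}\label{prop:defects}
Let $p$ be a polynomial such that $p(z,0)$ has no zeros on $\T$. On $[p]_\alpha^\perp$, if $\Id-S_wS_w^*\in\Sw$, then $\Id-S_w^*S_w\in\Sw$.
\end{prop}

\begin{proof}
It suffices to show that $S_w$ is injective. For then $W$ in the polar decomposition $S_w=W|S_w|$ is an isometry, and $\Id-S_w^*S_w=W^*(\Id-S_wS_w^*)W$.

By (\ref{eq:shift}), $M_z$ on $\A(\D)$ is a compact perturbation of the unilateral shift. So for $|a|\neq1$ the injective operator $M_z-a$ is Fredholm, hence bounded below. Thus multiplication by $p(z,0)$ is bounded below on $\A(\D)$.

Let $f\in[p]_\alpha^\perp$ and $S_wf=0$. Then there are polynomials $a_\nu(z)$ and $b_\nu(z,w)$ with $p\cdot(a_\nu+wb_\nu)\to wf$. Setting $w=0$ is a bounded operation, so $p(z,0)a_\nu\to0$, whence $a_\nu\to0$ and $wpb_\nu\to wf$. Since $M_w$ is bounded below, $pb_\nu\to f$. Hence $f\in[p]_\alpha$, and $f=0$.
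\end{proof}

\section{Ces\`aro means modulo a polynomial}

The example $p=z-w$ shows the idea. Modulo $p$, the monomial $z^n$ equals the average
$$\frac1n\big(z^{n-1}w+z^{n-2}w^2+\cdots+w^n\big),$$
whose coefficients have square sum $1/n$. For a general $p$ we perform this averaging once for each root in $w$. We use the polynomials
$$\sigma_n(t)=\frac{t+t^2+\cdots+t^n}{n},\qquad
\psi_n(t)=\frac{1-\sigma_n(t)}{1-t}=\sum_{k=0}^{n-1}\Big(1-\frac kn\Big)t^k.$$
The $\psi_n$ are the Ces\`aro means of the geometric series. Such means are a familiar tool in the study of cyclic polynomials of one variable; see \cite{BCLSS}. From now on $C$ denotes constants that depend only on $p$ and $\alpha$.

\begin{lem}\label{lem:approx}
Let $p$ be a polynomial without zeros on $\T\times\D$. There is an integer $L\geq1$ such that for every $n\geq1$ one can write
\begin{equation}\label{eq:division}
z^{Ln}=p(z,w)u(z,w)+\sum_{k\geq0}h_k(z)w^k,\qquad
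\sup_{|z|\leq1}\sum_{k\geq0}|h_k(z)|^2\leq\frac Cn,
\end{equation}
where the sums are finite and $u$ and the $h_k$ are holomorphic near $\overline{\D}^2$ and $\overline\D$, respectively.
\end{lem}

\begin{proof}
Put $m=\deg_wp$ and $p_0(z)=p(z,0)$. Choose $0<\rho<1$ so that $p_0$ has no zeros on the annulus $\rho\leq|z|\leq1$. Where $p_0(z)\neq0$, factor
$$p(z,w)=p_0(z)\prod_{i=1}^m(1-\mu_iw).$$
The $\mu_i=\mu_i(z)$ are the roots, in any order, of the monic polynomial $t^mp(z,1/t)/p_0(z)$. They are bounded on the annulus by some $R\geq1$, and the hypothesis says that $|\mu_i|\leq1$ for $z\in\T$. Define
$$q(z,w)=\frac1{p_0(z)}\prod_{i=1}^m\psi_n(\mu_iw),\qquad\text{so that}\qquad
pq=\prod_{i=1}^m\big(1-\sigma_n(\mu_iw)\big).$$
Since $q$ is symmetric in the $\mu_i$, it is a polynomial in $z$, $w$ and $1/p_0(z)$.

On $\T^2$ we have $|\sigma_n(\mu_iw)|\leq1$, and hence $|1-pq|\leq2^m\sum_i|\sigma_n(\mu_iw)|$. For fixed $z\in\T$, each function $w\mapsto\sigma_n(\mu_iw)$ has norm at most $n^{-1/2}$ in $L^2(\T)$. Therefore
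\begin{equation}\label{eq:small}
\|(1-pq)(z,\cdot)\|_{L^2(\T)}\leq m2^mn^{-1/2},\qquad z\in\T.
\end{equation}

It remains to remove the poles of $q$. Fix $L\geq1$ with $\rho^L(2R)^m\leq\frac12$. For $|z|=\rho$ and $|w|=1$,
$$|z^{Ln}q|\leq C\rho^{Ln}(nR^n)^m\leq C2^{-n}.$$
Split the Laurent series in $z$ on the annulus as $z^{Ln}q=u+v$, where $v$ collects the negative powers. Then $u$ is a polynomial in $w$ with coefficients holomorphic near $\overline\D$. By Cauchy's estimate on $|z|=\rho$, the coefficient of $z^{-j}$ in $v$ has modulus at most $C2^{-n}\rho^j$ for $|w|=1$. Summing over $j$ gives $|v|\leq C2^{-n}$ on $\T^2$. Now define the $h_k$ by
$$\sum_kh_k(z)w^k=z^{Ln}-pu.$$
On $\T^2$ this function equals $z^{Ln}(1-pq)+pv$. So (\ref{eq:small}) and Parseval's identity give $\sum_k|h_k|^2\leq C/n$ on $\T$. By subharmonicity the same bound holds on $\overline\D$.
\end{proof}

\section{Essential normality of distinguished quotient modules}

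We now turn Lemma \ref{lem:approx} into the estimate required by Proposition \ref{prop:defects}.

\begin{prop}\label{prop:main}
Let $p$ be a polynomial without zeros on $\T\times\D$. Then $\Id-S_wS_w^*\in\Sw$ on $[p]_\alpha^\perp$.
\end{prop}

\begin{proof}
Let $D=(\Id-M_wM_w^*)^{1/2}$ and $f\in[p]_\alpha^\perp$, so that $\langle(\Id-S_wS_w^*)f,f\rangle=\|Df\|^2$. As for any contraction, telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{k\geq0}\|DM_w^{*k}f\|^2=\sum_{k\geq0}\big(\|M_w^{*k}f\|^2-\|M_w^{*(k+1)}f\|^2\big)\leq\|f\|^2.
\end{equation}
Fix $n\geq1$ and put $\ell=Ln$. Since $M_p^*f=0$, (\ref{eq:division}) yields $M_z^{*\ell}f=\sum_kM_{h_k}^*M_w^{*k}f$. The operator $D$ acts on the second tensor factor of $H$, so it commutes with each $M_{h_k}^*$. Thus for $g\in H$, by Cauchy--Schwarz and (\ref{eq:telescope}),
$$|\langle DM_z^{*\ell}f,g\rangle|^2=\Big|\sum_k\langle DM_w^{*k}f,h_kg\rangle\Big|^2
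\leq\|f\|^2\sum_k\|h_kg\|^2\leq\frac Cn\|f\|^2\|g\|^2.$$
The last step uses (\ref{eq:division}) and the fact that the norm of $H$ is the $L^2$-norm of a measure on $\overline\D^2$. Hence
\begin{equation}\label{eq:key}
\|DM_z^{*\ell}f\|^2\leq\frac Cn\|f\|^2,\qquad f\in[p]_\alpha^\perp.
\end{equation}

Next we remove the factor $M_z^{*\ell}$ at the cost of $O(n)$ dimensions. Let $\mathcal P_r$ be the space of polynomials of total degree less than $r$, and let $d=\deg p$. The subspace $p\mathcal P_{3\ell-d}$ has codimension at most $3d\ell$ in $\mathcal P_{3\ell}$, and it is orthogonal to $[p]_\alpha^\perp$. So
$$E_n=[p]_\alpha^\perp\cap\mathcal P_{3\ell}^\perp$$
has codimension at most $3d\ell$ in $[p]_\alpha^\perp$. If $f=\sum c_{j,k}e_{j,k}\in E_n$, then every nonzero term has $j\geq2\ell$ or $k\geq\ell$. By (\ref{eq:shift}), $D^2e_{j,k}=\delta_ke_{j,k}$, where $\delta_k=\beta/(k+\beta)\leq\beta/\ell$ for $k\geq\ell$. For $j\geq2\ell$, the vector $M_z^{*\ell}e_{j,k}$ is a multiple of $e_{j-\ell,k}$ with squared norm
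$$\prod_{i=j-\ell+1}^{j}\frac{i}{i+\beta}\geq\Big(1+\frac\beta\ell\Big)^{-\ell}\geq e^{-\beta}.$$
Consequently, for $f\in E_n$, (\ref{eq:key}) gives
$$\|Df\|^2=\sum_{j,k}\delta_k|c_{j,k}|^2\leq e^\beta\|DM_z^{*\ell}f\|^2+\frac\beta\ell\|f\|^2\leq\frac Cn\|f\|^2.$$
By the min-max principle, the positive operator $\Id-S_wS_w^*$ is compact and $s_{3dLn+1}(\Id-S_wS_w^*)\leq C/n$ for all $n$.
\end{proof}

\begin{thm}\label{thm:direct}
Let $I$ be a distinguished ideal and $\alpha\geq-1$. On $[I]_\alpha^\perp$, the operators $S_z$ and $S_w$ are unitary modulo $\Sw$, and $[S_f^*,S_g]\in\Sw$ for all polynomials $f,g$.
\end{thm}

\begin{proof}
Take $p$ from Lemma \ref{lem:principal}. By Propositions \ref{prop:main} and \ref{prop:defects}, $S_w$ is unitary modulo $\Sw$ on $[p]_\alpha^\perp$, and by symmetry so is $S_z$. Passing to $[I]_\alpha^\perp$ adds a finite-dimensional space and changes these operators by finite rank, so the same is true there. The images of $S_z$ and $S_w$ in the algebra $B([I]_\alpha^\perp)/\Sw$ commute, and their inverses are the images of $S_z^*$ and $S_w^*$. Hence all four images commute.
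\end{proof}

\begin{rem}
The rate for the defect operators is sharp. For $I=(z-w)$ and $\alpha=-1$, $S_w$ is the Bergman shift, and $s_n(\Id-S_wS_w^*)=1/n$.
\end{rem}

For the converse we test against kernels and their derivatives, as in \cite[Theorem 4.4]{GWZ}. Cauchy--Schwarz replaces the explicit computations made there. The same device appears for the Hardy space in \cite[Theorem 3.3]{GWZhu}, where the idea of the proof is attributed to Guo and Wang.

\begin{thm}\label{thm:converse}
Let $V$ be an algebraic subvariety of $\D^2$, and $I_V$ the ideal of polynomials vanishing on $V$. If $[I_V^2]_\alpha^\perp$ is essentially normal for some $\alpha\geq-1$, then $V$ is distinguished.
\end{thm}

\begin{proof}
Suppose not. After interchanging the variables if necessary, there are points $(a_\nu,b_\nu)\in V$ with $a_\nu\to a\in\D$ and $|b_\nu|\to1$. Let $K_c,K_c'\in\A(\D)$ represent the functionals $f\mapsto f(c)$ and $f\mapsto f'(c)$; recall that $\|K_c\|^2=(1-|c|^2)^{-\alpha-2}$. Put
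$$x_\nu=K_{a_\nu}\otimes\frac{K_{b_\nu}}{\|K_{b_\nu}\|},\qquad
y_\nu=K'_{a_\nu}\otimes\frac{K_{b_\nu}}{\|K_{b_\nu}\|}.$$
These vectors lie in $[I_V^2]_\alpha^\perp$, because every element of $I_V^2$ vanishes on $V$ together with its $z$-derivative. Both sequences are bounded and $\|x_\nu\|\geq1$. Since $\|K_{b_\nu}\|\to\infty$, pairing with polynomials shows that $x_\nu\to0$ weakly.

The operator $T_\nu=S_z-a_\nu$ satisfies $T_\nu^*x_\nu=0$ and $T_\nu^*y_\nu=x_\nu$, and $[T_\nu^*,T_\nu]=[S_z^*,S_z]$. Hence
$$1\leq\|x_\nu\|^4=|\langle T_\nu x_\nu,y_\nu\rangle|^2\leq\|y_\nu\|^2\|T_\nu x_\nu\|^2
=\|y_\nu\|^2\big\langle[S_z^*,S_z]x_\nu,x_\nu\big\rangle.$$
The right side tends to $0$ because $[S_z^*,S_z]$ is compact, a contradiction.
\end{proof}

Since $Z(I_V^2)\cap\D^2=V$, Theorems \ref{thm:direct} and \ref{thm:converse} together prove Theorem \ref{thm:main}. To deduce Theorem \ref{thm:GWZ}, it only remains to see that a distinguished $V$ has finite rank, so that an admissible integer $\alpha$ exists. Such a $V$ contains no disc $\{\lambda\}\times\D$ or $\D\times\{\lambda\}$. Hence on each of these discs some member of a fixed finite generating set of $I_V$ is not identically zero, and the largest degree of the generators bounds $m_V$ and $n_V$.

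\end{document}
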